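\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Stability of self-similar blowups of the generalized CLM model]{Nonlinear stability of self-similar finite-time blowups of the generalized Constantin--Lax--Majda model for all $0\le a\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the self-similar blowups of the generalized Constantin--Lax--Majda model constructed by Huang, Qin, Wang, and Wei are nonlinearly stable under odd perturbations for every $a\in[0,1]$. This covers both the focusing profiles and the compactly supported expanding ones. In this range, full stability was known only near $a=0$, near $a=1/2$, and, with computer assistance, at $a=1$. For general $a$ it was known only up to finitely many possible unstable directions. Our proof is analytic and needs no approximation of the profiles. Convexity expresses each profile as a superposition of truncated parabolas, which reduces the linear estimate for the whole family to two explicit inequalities for a single parabola.
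\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{eq:gCLM}
\om_t+au\om_x=u_x\om,\qquad u_x=\bH(\om),\qquad u(0,t)=0,
\end{equation}
on the real line, where $\bH(\om)(x)=\frac1\pi P.V.\int_\R\frac{\om(y)}{x-y}\dd y$. Okamoto, Sakajo, and Wunsch \cite{OSW} proposed it as a model of the vorticity equation of a $3$D ideal fluid, with the parameter $a$ weighing advection against vortex stretching. The interval $0\le a\le1$ joins the Constantin--Lax--Majda model \cite{CLM}, which has no advection, to the De Gregorio model \cite{DG}, in which the two effects carry the same coefficient, as they do in the Euler equations.

For every $a\le1$, Huang, Qin, Wang, and Wei \cite{HQWW} constructed an exact self-similar solution
\begin{equation}\label{eq:ss}
\om(x,t)=\frac1{T-t}\,\bar\Omega\Big(\frac{x}{(T-t)^{c_l}}\Big)
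\end{equation}
with an odd profile $\bar\Omega$. The blowup is focusing if $c_l>0$. If $c_l<0$, it is expanding and $\bar\Omega$ has compact support. Such a solution can be seen in the dynamics only if it is stable. The simulations of Lushnikov, Silantyev, and Siegel \cite{LSS} suggest that it is, on both sides of the value $a_c\approx0.689$ at which $c_l$ changes sign. We prove this for odd perturbations.

\begin{theorem}\label{thm:informal}
Let $0\le a\le 1$ and let $\bar\Omega$ be any of the profiles constructed in \cite{HQWW}. Every odd solution of \eqref{eq:gCLM} that starts sufficiently close to $\bar\Omega$ blows up in finite time, and converges to $\bar\Omega$ in the self-similar variables of \eqref{eq:ss}. In particular, this happens for an $H^2$-open set of odd data that contains functions in $C_c^\infty(\R)$.
\end{theorem}

The norms and the rate of convergence are specified in Theorem \ref{thm:main}.

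\medskip

We first recall what was known. Earlier proofs of stability start from an accurate description of the profile. For $a=0$ the profile is explicit, and Elgindi and Jeong \cite{EJ} continued it to small $|a|$. Stability in that range is due to Elgindi, Ghoul, and Masmoudi \cite{EGM} and to Chen, Hou, and Huang \cite{CHH}. Chen \cite{Chen} treated a neighborhood of $a=1/2$, where there is a second explicit profile (see also \cite{LSS}). Hou, Qin, and Song \cite{HQS} recently treated a neighborhood of a third one at $a=3/2$. For $a=1$ no formula is known, and the stability theorem of \cite{CHH} relies on a numerical profile and computer-assisted estimates. Chen and Hou \cite{CH} later used a computer-assisted strategy of the same kind for the $3$D Euler equations with a boundary.

For general $a$, the profiles of \cite{HQWW} come from the Schauder fixed-point theorem and are known only qualitatively. Xu \cite{Xu} studied the essential spectrum of the linearization at focusing profiles. The result closest to ours is that of Huang and Li \cite{HL}, who proved finite-codimensional stability in the odd class for all $a\le1$, and deduced that some $C_c^\infty$ data blow up in an asymptotically self-similar way. They treat the nonlocal part of the linearized operator as a compact perturbation, so the number of unstable directions is left undetermined. Theorem \ref{thm:informal} shows that for $0\le a\le 1$ there are none, apart from a shift of the blowup time.

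\medskip

Our proof replaces quantitative knowledge of the profile by convexity. It is shown in \cite{HQWW} that $\bar f=-\bar\Omega/x$ is decreasing in $x$ and convex in $x^2$. Hence $\bar f$ is an average of the truncated parabolas $(1-x^2/r^2)_+$, $r>0$. Since \eqref{eq:gCLM} is quadratic, its linearization depends linearly on $\bar f$. We estimate it in a weighted $L^2$ space whose weight is a pure power and \emph{does not depend on the profile}. The nonlocal part of the resulting quadratic form is then linear in $\bar f$, affine in $a$, and invariant under dilations. It is therefore enough to bound it for the parabola $(1-x^2)_+$ and for $a=0$ and $a=1$. We do this by hand, with a Schur test. Averaging the bound over $r$ gives a local quantity, which the damping of the profile dominates.

Several ingredients come from earlier work. Dynamic rescaling with singularly weighted energies follows \cite{CHH,EGM}, and our normalization is the one used in \cite{HL} for non-expanding profiles. The use of the Mellin transform to find a sign in a weighted Hilbert transform form goes back to C\'ordoba, C\'ordoba, and Fontelos \cite{CCF}. The parabola already occurs in \cite{HQWW} as the extremal case of a bound on the scaling exponents, and that bound is one of our inputs.

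The theorem is local, and it is restricted to odd perturbations, like the stability results quoted above. It does not cover $a<0$.

\medskip

Section \ref{sec:setup} states the main result precisely and sets up the rescaled equation. Section \ref{sec:linear} proves the linear estimate, and Section \ref{sec:nonlinear} deduces nonlinear stability. The explicit computations are in Appendix \ref{sec:special}, and the facts we need on the Hilbert transform are in Appendix \ref{sec:hilbert}.

\section{The dynamic rescaling equation}\label{sec:setup}

We write $D=x\partial_x$. Integrals without limits are over $(0,\infty)$, and $\|\cdot\|_p$ is the norm of $L^p(0,\infty)$. For an even function $f$, set
\[
B(f)=\frac2\pi\int f,\qquad
\bT(f)(x)=\frac1\pi\int f(y)\Big(\frac yx\ln\Big|\frac{x+y}{x-y}\Big|-2\Big)\dd y .
\]
As in \cite{HQWW}, the velocity generated by $\om=-xf$ is $u=x\big(B(f)+\bT(f)\big)$, and
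\begin{equation}\label{eq:TH}
\bT(f)+D\bT(f)=-x\bH(f).
\end{equation}

\subsection{Self-similar profiles}

We scale each profile so that it satisfies \eqref{eq:ss} and $\bar\Omega'(0)=-1$. The following statement collects what we use from \cite[Theorems 2.1, 3.11, 4.3, 4.10, Proposition 3.1, and Corollary 3.5]{HQWW}.

\begin{proposition}[\cite{HQWW}]\label{prop:profile}
For each $a\in[0,1]$, equation \eqref{eq:gCLM} has a solution \eqref{eq:ss} with $c_l\in[-1,1]$ and $\bar\Omega=-x\bar f$, where $\bar f$ is even and continuous, with the following properties. Put $b=B(\bar f)$ and $\kappa=b-1$.
\begin{enumerate}
\item On $[0,\infty)$, $\bar f$ is nonincreasing in $x$ and convex in $x^2$. Moreover, $\bar f(0)=1$ and $(1-Cx^2)_+\le\bar f\le C(1+x)^{-2}$ for some $C$.
\item $\kappa=c_l+ab=\frac12(1+a\mu)b$ for some $\mu$ with $0\le\mu\le\frac{9\pi^2}{64}-\frac34<0.64$.
\item If $c_l<0$, then $a>0$, the support of $\bar f$ is an interval $[-L,L]$, and $\kappa+a\bT(\bar f)(L)=0$.
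\end{enumerate}
\end{proposition}

We set $L=\infty$ when $c_l\ge0$. By convexity, (1) also gives
\begin{equation}\label{eq:Df}
|D\bar f|\lesssim\min\{x^2,x^{-2}\}.
\end{equation}
From now on $a$ and the profile are fixed, and constants may depend on them.

We use the standard Cauchy theory for \eqref{eq:gCLM}. An odd datum in $H^s(\R)$, $s\ge2$, generates a unique maximal solution in $C([0,T);H^s)$. This solution is odd, $T$ does not depend on $s$, and $T<\infty$ is possible only if $\int_0^T(\|\om\|_{\infty}+\|\bH(\om)\|_{\infty})\dd t=\infty$. For odd functions we define
\[
\|\om\|_X=\|\om\|_2+\|\om'\|_2+\|(\om/x)'\|_2 .
\]
Since $(\om/x)'=\int_0^1s\,\om''(sx)\dd s$, we have $\|\om\|_X\lesssim\|\om\|_{H^2}$. By \eqref{eq:Df}, $\|\bar\Omega\|_X<\infty$, although $\bar\Omega$ need not belong to $H^2$.

\begin{theorem}\label{thm:main}
Let $a\in[0,1]$ and let $\bar\Omega$ be any profile with the properties in Proposition \ref{prop:profile}. There are $\varepsilon_0,\sigma,C>0$ such that the following holds. Let $\om_0\in H^2(\R)$ be odd, with
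\[
\varepsilon:=\|\om_0-\bar\Omega\|_X\le\varepsilon_0 .
\]
Then the solution of \eqref{eq:gCLM} blows up at a finite time $T$. There is $\ell>0$ such that $|T-1|+|\ell-1|\le C\varepsilon$ and
\begin{equation}\label{eq:conv}
\big\|(T-t)\,\om\big(\ell\,(T-t)^{c_l}\,\cdot\,,t\big)-\bar\Omega\big\|_{L^2\cap L^\infty}\le C\varepsilon^{1/2}(T-t)^{\sigma},\qquad 0\le t<T .
\end{equation}
\end{theorem}

No condition is imposed on the sign or the support of $\om_0$. Cutting off and mollifying $\bar f$ produces odd $C_c^\infty$ functions arbitrarily close to $\bar\Omega$ in $X$. Thus Theorem \ref{thm:main} implies Theorem \ref{thm:informal}.

\subsection{Reformulation of the problem}\label{sec:reform}

Let $\om$ be an odd solution with $\om_0'(0)<0$. Define $A(t)$, $\lambda(t)$, and $\tau(t)$ by
\[
A_t=A\big(u_x(0,t)-\kappa A\big),\qquad \lambda_t=\lambda\big(au_x(0,t)-\kappa A\big),\qquad \tau_t=A,
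\]
with $A(0)=-\om_0'(0)$, $\lambda(0)=1$, and $\tau(0)=0$. The equation for $1/A$ is linear with a positive source term, so $A$ and $\lambda$ are finite and positive as long as $\om$ exists. Write
\[
\om(\lambda x,t)=-A\,x f(x,\tau).
\]
Then $u_x(0,t)=AB(f)$, so that
\begin{equation}\label{eq:scales}
A_\tau/A=B(f)-\kappa,\qquad \lambda_\tau/\lambda=aB(f)-\kappa,
\end{equation}
and \eqref{eq:gCLM} becomes
\begin{equation}\label{eq:f}
f_\tau+gDf=Rf,\qquad \theta=\bT(f),\quad g=\kappa+a\theta,\quad R=(1-a)\theta+D\theta .
\end{equation}
Since $R$ vanishes at $x=0$, we have $f(0,\tau)=1$. The function $\bar f$ is a steady state of \eqref{eq:f}, and a bar will indicate that a quantity is evaluated at $\bar f$.

By \eqref{eq:TH}, the perturbation $\delta=f-\bar f$ satisfies $\delta(0,\tau)=0$ and
\begin{equation}\label{eq:delta}
\delta_\tau+gD\delta-R\delta=-x\bar f\,\bH(\delta)-a(\bar f+D\bar f)\bT(\delta).
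\end{equation}
Testing against $\delta/x^2$ gives
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm d}{\mathrm d\tau}\int\frac{\delta^2}{x^2}=\cN_a(\bar f;\delta)-\frac12\int\cD\,\frac{\delta^2}{x^2},
\end{equation}
where the damping coefficient and the nonlocal form are
\begin{align}
\cD&=g-Dg-2R=\kappa+(3a-2)\theta-(2+a)D\theta,\label{eq:D}\\
\cN_a(\psi;\delta)&=-\int\big(x\psi\,\bH(\delta)+a(\psi+D\psi)\bT(\delta)\big)\frac{\delta}{x^2}.\label{eq:N}
\end{align}
We let $Y$ be the space of even functions with $\|\delta\|_Y^2=\int(x^{-2}+x^2)\delta^2<\infty$.

\section{Linear stability by a superposition method}\label{sec:linear}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:linear}
There are $c,C,h>0$ such that, for all $\delta\in Y$,
\[
\cN_a(\bar f;\delta)-\frac12\int\bar\cD\,\frac{\delta^2}{x^2}\le-c\int\frac{\delta^2}{x^2}+C\int_{L+h}^\infty\delta^2 .
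\]
The last term is absent if $L=\infty$.
\end{theorem}

The last term lives outside the support of the profile, where the perturbation is damped for a separate reason (Lemma \ref{lem:L2}). By Lemma \ref{lem:interp}, all terms are continuous on $Y$. We may therefore assume throughout this section that $\delta\in C_c^\infty(0,\infty)$, extended evenly.

\subsection{Superposition of parabolas}

Let $\phi(x)=(1-x^2)_+$. The function $s\mapsto\bar f(\sqrt s)$ is convex and decreases from $1$ to $0$. Taylor's formula with its second derivative, which is a nonnegative measure, therefore gives
\begin{equation}\label{eq:mix}
\bar f(x)=\int\phi(x/r)\dd m(r)
\end{equation}
for a probability measure $m$ on $(0,\infty)$ that is carried by $\{r\le L\}$.

Put $V=\pi\big(B(\phi)+\bT(\phi)\big)$. This function is computed in Appendix \ref{sec:V}. It is positive, $V$ and $DV$ are continuous and vanish at infinity, and
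\begin{equation}\label{eq:Vfacts}
V(0)=\tfrac43,\qquad V(1)=\tfrac13,\qquad DV<0\ \text{ for }x>0,\qquad -DV\ge2V\ \text{ for }x\ge1 .
\end{equation}
With $v_r(x)=\frac r\pi V(x/r)$ and $b_r=v_r(0)=\frac{4r}{3\pi}$, we obtain
\[
b=\int b_r\dd m,\qquad \bar\theta=\int(v_r-b_r)\dd m .
\]
Hence $\bar\theta$ and $D\bar\theta$ are bounded, continuous, and negative for $x>0$. Using $(1-a)b=1+c_l$, we also find
\begin{equation}\label{eq:limits}
\bar g\to c_l,\qquad D\bar g\to0,\qquad \bar R\to-(1+c_l)\qquad\text{as }x\to\infty .
\end{equation}

\subsection{Estimates for a single parabola}

Define
\[
w_0=\begin{cases}-2(V-\frac43)-2DV,&x<1,\\[2pt] \frac23,&x\ge1,\end{cases}
\qquad
w_1=\begin{cases}\frac23+(V-\frac43)-3DV,&x<1,\\[2pt] \frac12-\frac94V-3DV,&x\ge1,\end{cases}
\]
and $w_a=(1-a)w_0+aw_1$. These functions are bounded. By Appendix \ref{sec:V}, $w_0\ge0$ and $w_1\ge\frac12$.

\begin{proposition}\label{prop:parabola}
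There is an absolute constant $\vartheta<1$ such that, for all $a\in[0,1]$,
\[
\pi\,\cN_a(\phi;\delta)\le\frac\vartheta2\int w_a\frac{\delta^2}{x^2}.
\]
\end{proposition}

\begin{proof}
Both sides are affine in $a$, so we only treat $a=0$ and $a=1$.

\medskip
\noindent\textbf{Step 1: Eliminate the region $x>1$.}
Let $\delta_0=\delta\mathbf 1_{\{|x|<1\}}$. We have $-(\phi+D\phi)=3x^2-1$ on $(0,1)$. For $x<y$ we have
\[
\frac1{x^2}\Big(\frac yx\ln\frac{y+x}{y-x}-2\Big)=\frac2{y^2}\sum_{n\ge0}\frac{(x/y)^{2n}}{2n+3}.
\]
Applying \eqref{eq:comm} to the Hilbert transform term and substituting $t=1/y$ for $y>1$, we find
\begin{equation}\label{eq:split}
\pi\,\cN_a(\phi;\delta)=I_a+2\int_0^1\delta(1/t)\,\Pi_a(t)\dd t .
\end{equation}
Here
\begin{gather*}
I_a=\Big(\int\delta_0\Big)^2+3a\pi\int\delta_0\bT(\delta_0)-a\pi\cP(\delta_0),\qquad \cP(\psi):=\int\frac{\psi\,\bT(\psi)}{x^2},\\
\Pi_a(t)=\int_0^1p_a(x,t)\delta(x)\dd x,\qquad
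p_a(x,t)=\sum_{n\ge0}(tx)^{2n}\Big(1-x^2+a\,\frac{3x^2-1}{2n+3}\Big).
\end{gather*}
For any $\vartheta>0$, the last term of \eqref{eq:split} is at most
\[
\frac\vartheta2\int_1^\infty w_a\frac{\delta^2}{x^2}+\frac1\vartheta J_a,\qquad J_a:=2\int_0^1\frac{\Pi_a(t)^2}{w_a(1/t)}\dd t .
\]
It remains to show that $I_a+J_a/\vartheta\le\frac\vartheta2\int_0^1w_a\delta^2/x^2$ for some $\vartheta<1$.

\medskip
\noindent\textbf{Step 2: The case $a=0$.}
Here $p_0=(1-x^2)/(1-t^2x^2)\le(1-x^2)/(1-tx^2)$, so $\int_0^1p_0^2\dd t\le1-x^2$. On $(0,1)$ we have $w_0\ge4x^2(2-x^2)$ by \eqref{eq:w0}. The Cauchy--Schwarz inequality gives
\[
I_0+J_0=\Big(\int\delta_0\Big)^2+3\int_0^1\Pi_0^2\le\Big(\int_0^1\frac{4-3x^2}{4(2-x^2)}\dd x\Big)\int_0^1w_0\frac{\delta^2}{x^2}.
\]
The first integrand on the right is less than $\frac12$ for $x>0$, and $I_0\ge0$. The claim follows for $\vartheta$ close to $1$.

\medskip
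\noindent\textbf{Step 3: The case $a=1$. Pass to a nonnegative kernel.}
By Lemma \ref{lem:mellin}, $\cP\ge0$. Hence
\[
I_1+J_1\le I_1+\pi\cP\big((1-\tfrac32x^2)\delta_0\big)+J_1=\int_0^1\!\!\int_0^1(k+j)(x,y)\,\delta(x)\delta(y)\dd x\dd y,
\]
where $k$ is the symmetric kernel of the first two terms and
\[
j(x,y)=2\int_0^1\frac{p_1(x,t)p_1(y,t)}{w_1(1/t)}\dd t .
\]
Lemmas \ref{lem:k} and \ref{lem:j} show by direct computation that $k\ge-1$ and $j\ge1$, and that for $0<x<1$,
\[
\int_0^1k(x,y)\,y^2\dd y\le\frac{w_1(x)}2-\frac23,\qquad \int_0^1j(x,y)\,y^2\dd y\le0.655 .
\]

\medskip
\noindent\textbf{Step 4: Apply the Schur test.}
Since $k+j$ is symmetric and nonnegative, we may use
\[
2\,\delta(x)\delta(y)\le\delta(x)^2\,\frac{y^2}{x^2}+\delta(y)^2\,\frac{x^2}{y^2}
\]
to obtain
\[
I_1+J_1\le\int_0^1\Big(\frac{w_1}2-\frac1{100}\Big)\frac{\delta^2}{x^2}.
\]
The same test applied to $j$ alone gives $J_1\le\int_0^1\delta^2/x^2$. As $w_1$ is bounded, the claim follows for $\vartheta$ close to $1$.
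\end{proof}

The form $\cN_a$ is unchanged when both of its arguments are dilated, and it is linear in the first one. Rescaling Proposition \ref{prop:parabola} and integrating against $m$ therefore gives
\begin{equation}\label{eq:NW}
\cN_a(\bar f;\delta)\le\frac\vartheta2\int W\frac{\delta^2}{x^2},\qquad W(x):=\int\frac r\pi\,w_a(x/r)\dd m(r).
\end{equation}

\subsection{Lower bound for the damping}

A single parabola need not provide enough damping outside its own support. The next lemma shows that the full profile does. It is here that we use properties (2) and (3) of Proposition \ref{prop:profile}.

\begin{lemma}\label{lem:damping}
For every finite $x\in[0,L]$, we have $\bar\cD(x)\ge W(x)$ and $\bar\cD(x)\ge b/4$.
\end{lemma}

\begin{proof}
Fix $x$, and set
\[
\gamma=\frac\kappa b,\qquad z=\frac1b\int_{r\le x}b_r\dd m\in[0,1],\qquad v=\frac1b\int_{r\le x}v_r(x)\dd m\ge0 .
\]
By \eqref{eq:D},
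\[
\bar\cD=\kappa+\int\big[(3a-2)(v_r-b_r)-(2+a)Dv_r\big]\dd m .
\]
If $r>x$, the bracket equals $\frac r\pi w_a(x/r)-\frac a2b_r$. If $r\le x$, then
\[
\tfrac r\pi w_a(x/r)=\tfrac{4-a}8b_r-\tfrac{9a}4v_r-3aDv_r .
\]
Since $-Dv_r\ge2v_r$ in this case, the bracket exceeds this quantity by at least $(2+\frac{5a}4)v_r-(\frac{23a}8-\frac32)b_r$. Therefore
\[
\frac{\bar\cD-W}b\ge\Lambda:=\gamma-\frac a2(1-z)-\Big(\frac{23a}8-\frac32\Big)z+\Big(2+\frac{5a}4\Big)v .
\]

Two constraints are available. Property (2) gives $\gamma\le\gamma_*:=0.5+0.32a$. We also claim that
\[
\Gamma:=\gamma-a+av+\frac a4(1-z)\ge0 .
\]
If $c_l\ge0$, this is clear because $\gamma\ge a$. If $c_l<0$, property (3) gives $(a-\gamma)b=a\int v_r(L)\dd m$. Since $v_r$ is decreasing and $x,r\le L$, we have $v_r(L)\le v_r(x)$ for $r\le x$, and $v_r(L)\le v_r(r)=b_r/4$ for $r>x$. This proves the claim.

For any number $\xi$, we have the identity
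\begin{align*}
\Lambda={}&(1+\xi)\Gamma+\xi(\gamma_*-\gamma)+\Big(2+\frac a4-a\xi\Big)v\\
&+\Big(\frac a4-\xi\,(0.5-0.43a)\Big)(1-z)+\Big(\frac32-\frac{15a}8+\xi\,(0.68a-0.5)\Big)z .
\end{align*}
If $a\le\frac45$, take $\xi=0$, and all terms are nonnegative. If $a>\frac45$, take
\[
\xi=\frac{15a/8-3/2}{0.68a-0.5}\in\Big(0,\frac{25}{12}\Big].
\]
Then the coefficient of $z$ vanishes and that of $v$ is positive. The coefficient of $1-z$ has the sign of $3.905a^2-6.83a+3$, which is positive because $6.83^2<12\cdot3.905$. Thus $\Lambda\ge0$.

Finally, if $a\le\frac23$, then \eqref{eq:D} gives $\bar\cD\ge\kappa\ge b/2$. If $a\ge\frac23$, then $w_a\ge\frac13$, so $\bar\cD\ge W\ge b/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Lemma \ref{lem:damping}, $\bar\cD-\vartheta W\ge(1-\vartheta)b/4$ on $[0,L]$. If $L=\infty$, the theorem follows from \eqref{eq:NW}. If $L<\infty$, then $\bar\cD$ and $W$ are bounded and continuous on $[L,\infty)$, since $m$ is carried by $\{r\le L\}$. Hence half of this lower bound persists on $[L,L+h]$ for some $h>0$, and the region $x\ge L+h$ contributes at most $C\int_{L+h}^\infty\delta^2$.
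\end{proof}

\section{Nonlinear stability}\label{sec:nonlinear}

Let $f$ be the solution of \eqref{eq:f} obtained from an odd $H^2$ solution of \eqref{eq:gCLM}. We measure the size of the coefficients in the nonlinear terms by
\[
\eta=\|(1+x)\delta\|_\infty+\|x\bH(\delta)\|_\infty+\|\bT(\delta)\|_\infty .
\]
By \eqref{eq:TH}, each of $g$, $Dg$, $R$, and $\cD$ differs from its barred value by $O(\eta)$, uniformly in $x$. We show that, while $\eta$ is small, $\delta$ decays in $Y$ and the derivative of $f$ stays bounded. Interpolation then keeps $\eta$ small. We estimate the derivative of $f$ and not that of $\delta$, so the limited regularity of $\bar f$ at $x=L$ causes no difficulty.

The transport field $xg$ is Lipschitz and vanishes at $0$. The weighted $L^2$ identities below, like \eqref{eq:energy}, are therefore justified at the $H^2$ level by integrating along its flow.

We need one more damping coefficient,
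\[
\bar g+D\bar g-2\bar R=\bar g-2(1-a)\bar\theta-(2-a)D\bar\theta .
\]
It equals $\kappa>0$ at $x=0$. It is positive for $0<x\le L$, because $\bar g\ge0$ there. If $L=\infty$, it tends to $2+3c_l>0$. After decreasing $h$, we may thus assume that
\begin{equation}\label{eq:D1}
\bar g+D\bar g-2\bar R\ge c>0\qquad\text{on }[0,L+h).
\end{equation}

If $L<\infty$, fix a smooth nondecreasing function $\chi$ that equals $0$ on $[0,L+h/2]$ and $1$ on $[L+h,\infty)$. If $L=\infty$, set $\chi=0$. On the support of $\chi$ we have $f=\delta$ and $\bar g\le-c<0$, since $\bar g$ is strictly decreasing and vanishes at $L$. Moreover,
\[
\pm D\bar g+2\bar R=2(1-a)\bar\theta+(2\pm a)D\bar\theta\le0 .
\]
Consequently, for small $\eta$ and a possibly smaller $c$,
\begin{equation}\label{eq:outer}
gD\chi+(g\pm Dg+2R)\chi\le-c\chi .
\end{equation}

\subsection{Decay of the perturbation}

\begin{lemma}\label{lem:L2}
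There are $\eta_0,C>0$ and $\sigma\in(0,1)$ such that, if $\eta\le\eta_0$ on $[0,\tau]$, then
\[
\|\delta(\tau)\|_Y\le Ce^{-2\sigma\tau}\|\delta(0)\|_Y .
\]
\end{lemma}

\begin{proof}
Let $E_0=\int\delta^2/x^2$, $E_1=\int\chi\delta^2$, and $E_2=\int x^2\delta^2$. By \eqref{eq:energy} and Theorem \ref{thm:linear}, for small $\eta_0$,
\[
E_0'\le-cE_0+CE_1 .
\]
The right-hand side of \eqref{eq:delta} vanishes on the support of $\chi$, so \eqref{eq:outer} gives
\[
E_1'=\int\big[gD\chi+(g+Dg+2R)\chi\big]\delta^2\le-cE_1 .
\]
Next, writing $S$ for the right-hand side of \eqref{eq:delta},
\[
E_2'=\int(3g+Dg+2R)\,x^2\delta^2+2\int x^2\delta S .
\]
By \eqref{eq:limits}, $3\bar g+D\bar g+2\bar R\to c_l-2\le-1$ at infinity. The first integral is thus at most $-\frac12E_2+CE_0$. Since $x^2(\bar f+|D\bar f|)$ is bounded, Lemma \ref{lem:interp} gives $\|xS\|_2\lesssim\|\delta\|_2\le(E_0E_2)^{1/4}$. By Young's inequality,
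\[
E_2'\le-\tfrac14E_2+CE_0 .
\]
For large $M$, the sum $E_0+ME_1+E_2/M$ therefore decays exponentially. It is comparable to $\|\delta\|_Y^2$.
\end{proof}

\subsection{Uniform bound on the derivative}

\begin{lemma}\label{lem:H1}
There are $\eta_0,C>0$ such that, if $\eta\le\eta_0$ on $[0,\tau]$, then
\[
\|(1+x)f_x(\tau)\|_2\le C\big(1+\|(1+x)f_x(0)\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $F=Df$. By \eqref{eq:TH}, $R=-x\bH(f)-a\theta$. Since $D$ commutes with $\bH$, differentiating \eqref{eq:f} gives
\[
F_\tau+gDF=(R-Dg)F-xf\,\bH(F)+f\rho,\qquad \rho:=\theta+(1-a)D\theta .
\]
For $\eta\le1$, the norms $\|f\|_2$, $\|f\|_\infty$, and $\|\rho\|_\infty$ are bounded. So is $\|\rho/x\|_2$, by \eqref{eq:TH} and Lemma \ref{lem:interp}. Let $N_0=\int F^2/x^2$, $N_1=\int\chi F^2$, and $N_2=\int F^2$.

First,
\[
N_0'=-\int(g+Dg-2R)\frac{F^2}{x^2}-2\int\frac{fF\,\bH(F)}x+2\int\frac{f\rho F}{x^2}.
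\]
By \eqref{eq:D1}, the first term is at most $-cN_0+CN_1$. The last term is $O(N_0^{1/2})$. In the middle term we write $f=\bar f+\delta$. The part containing $\delta$ is $O(\eta N_0^{1/2}N_2^{1/2})$. By \eqref{eq:comm}, the part containing $\bar f$ equals
\[
2\iint K(x,y)F(x)F(y)\dd x\dd y,\qquad K(x,y)=\frac{\bar f(x)-\bar f(y)}{\pi(y^2-x^2)} .
\]
We claim that $xyK\in L^2((0,\infty)^2)$. For the parabola $\phi$, the corresponding kernel equals $1/\pi$ on the unit square, lies between $0$ and $1/(\pi y^2)$ for $x<1<y$, and vanishes for $x,y>1$. So the claim holds for $\phi$. For $\phi(\cdot/r)$ the norm is multiplied by $r$, and $\int r\dd m<\infty$, so the claim follows from \eqref{eq:mix}.

Given $\epsilon>0$, choose $K_\epsilon\in C_c^\infty((0,\infty)^2)$ with $\|xy(K-K_\epsilon)\|_{L^2}\le\epsilon$. Integrating by parts in both variables in the term with $K_\epsilon$, we get
\[
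\Big|\iint K\,F(x)F(y)\Big|\le\epsilon N_0+C_\epsilon\|f\|_\infty^2 .
\]
Fixing a small $\epsilon$, we arrive at
\[
N_0'\le-cN_0+CN_1+C\eta N_2+C .
\]

Second, by \eqref{eq:outer} and because $f=\delta$ on the support of $\chi$,
\[
N_1'=\int\big[gD\chi+(g-Dg+2R)\chi\big]F^2+2\int\chi\delta F\big(\rho-x\bH(F)\big)\le-cN_1+C\eta(N_2+1).
\]

Third,
\[
N_2'=\int(g-Dg+2R)F^2-2\int xfF\,\bH(F)+2\int f\rho F .
\]
By \eqref{eq:limits}, $\bar g-D\bar g+2\bar R\to-2-c_l\le-1$ at infinity. Since $x^2\bar f$ is bounded, the second integral is $O(N_0^{1/2}N_2^{1/2}+\eta N_2)$. The third is $O(N_2^{1/2})$. Hence
\[
N_2'\le-\tfrac14N_2+CN_0+C .
\]

Choose $M$ large, and then $\eta_0$ small. The sum $N=N_0+MN_1+N_2/M$ satisfies $N'\le-cN+C$, and it is comparable to $\|(1+x)f_x\|_2^2$.
\end{proof}

\subsection{Convergence to the profile}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi=(\om_0-\bar\Omega)/x$. Hardy's inequality gives $\|\psi\|_2\lesssim\varepsilon$, and hence
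\[
\|(1+x)\psi\|_2+\|(1+x)\psi'\|_2\lesssim\varepsilon .
\]
In particular, $|\om_0'(0)+1|=|\psi(0)|\lesssim\varepsilon$. Thus the rescaling of Section \ref{sec:reform} applies, with $A(0)=1+O(\varepsilon)$. Since $\delta$ vanishes at $x=0$, Hardy's inequality also gives
\[
\|\delta(0)\|_Y+\|(1+x)\delta_x(0)\|_2\lesssim\varepsilon .
\]

Let $[0,\tau_*)$ be the image of the maximal interval of existence $[0,T)$. On it, $\eta$ is continuous. As long as $\eta\le\eta_0$, Lemmas \ref{lem:L2}, \ref{lem:H1}, and \ref{lem:interp} give
\begin{equation}\label{eq:final}
\|\delta\|_Y+|B(\delta)|\le C\varepsilon e^{-2\sigma\tau},\qquad \eta\le C\varepsilon^{1/2}e^{-\sigma\tau}.
\end{equation}
If $\varepsilon_0$ is small, then $\eta(0)<\eta_0$ and $C\varepsilon^{1/2}<\eta_0$. By continuity, \eqref{eq:final} holds on all of $[0,\tau_*)$.

Equations \eqref{eq:scales} now read
\[
A_\tau/A=1+B(\delta),\qquad \lambda_\tau/\lambda=-c_l+aB(\delta).
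\]
Suppose that $\tau_*<\infty$. Then $A$ is bounded above and below, so $T=\int_0^{\tau_*}A^{-1}\dd\tau$ is finite. By \eqref{eq:final}, $\|\om\|_\infty+\|\bH(\om)\|_\infty\lesssim A$ stays bounded. This contradicts the maximality of $T$. Hence $\tau_*=\infty$, and
\[
A=A_\infty e^{\tau}\big(1+O(\varepsilon e^{-2\sigma\tau})\big),\qquad
\lambda=\lambda_\infty e^{-c_l\tau}\big(1+O(\varepsilon e^{-2\sigma\tau})\big),
\]
where $A_\infty$ and $\lambda_\infty$ are $1+O(\varepsilon)$.

It follows that $T=\int_0^\infty A^{-1}\dd\tau=1+O(\varepsilon)$. With $\ell=\lambda_\infty A_\infty^{c_l}$, both $(T-t)A$ and $\ell(T-t)^{c_l}/\lambda$ equal $1+O(\varepsilon e^{-2\sigma\tau})$. Finally,
\[
A^{-1}\om(\lambda x,t)=\bar\Omega(x)-x\delta(x,\tau).
\]
Since $\bar\Omega$ and $D\bar\Omega$ belong to $L^2\cap L^\infty$, and $e^{-\tau}$ is comparable to $T-t$, estimate \eqref{eq:conv} follows from \eqref{eq:final}.
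\end{proof}

\appendix

\section{Special functions}\label{sec:special}

Throughout this appendix, $G(t)=\ln\big|\frac{1+t}{1-t}\big|$, so that $G(t)=2\sum_{n\ge0}\frac{t^{2n+1}}{2n+1}$ for $0\le t<1$. All numerical series below are evaluated by partial fractions, telescoping, and $\sum_{n\ge0}(2n+1)^{-2}=\pi^2/8$.

\subsection{The function $V$ and the weights}\label{sec:V}

We have $\pi\bH(\phi)=2x+(1-x^2)G(x)$ and $\pi B(\phi)=\frac43$. Integrating \eqref{eq:TH} gives
\[
V(x)=\frac56-\frac{x^2}2+\frac{(1-x^2)^2}{4x}G(x),\qquad V(1)=\frac13,\qquad DV(1)=-1 .
\]
Let $c_n=\frac4{(4n^2-1)(2n-3)}$, which is positive for $n\ge2$. Then
\[
V(x)=\frac43-\frac43x^2+\sum_{n\ge2}c_nx^{2n}\quad(x\le1),\qquad
V(x)=\sum_{n\ge1}c_{n+1}x^{-2n}\quad(x\ge1).
\]
On $(0,1]$ the function $DV/x^2$ is increasing, hence at most $-1$. Together with the second series, this proves \eqref{eq:Vfacts}.

For $0\le x<1$ and $0<t\le1$, we obtain
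\begin{align}
w_0(x)&=4x^2+2x(1-x^2)G(x)\ge4x^2(2-x^2),\label{eq:w0}\\
w_1(x)&=\frac23+\frac{20}3x^2-\sum_{n\ge2}(6n-1)c_nx^{2n},\qquad w_1(1-)=\frac83,\label{eq:w1in}\\
w_1(1/t)&=\frac12+\sum_{n\ge1}\frac{24n-9}{(4n^2-1)(2n+3)}\,t^{2n},\qquad w_1(1)=\frac{11}4.\label{eq:w1out}
\end{align}
In particular, $w_1(x)\ge\frac23+2x^2$ on $[0,1)$, and
\begin{equation}\label{eq:w1bounds}
\tfrac12+t^2\le w_1(1/t)\le\tfrac12+t^2+\tfrac54t^4 .
\end{equation}

\subsection{The kernel $k$}

Let $0<y<x<1$ and $t=y/x$. The symmetric kernels of $\pi\int\psi\bT(\psi)$ and $\pi\cP(\psi)$ are, respectively,
\[
\tfrac12(t+t^{-1})G(t)-2\qquad\text{and}\qquad \frac{\nu(t)}{x^2},
\]
where
\[
\nu(t)=\frac{tG(t)-2}2+\frac{G(t)/t-2}{2t^2}=\sum_{n\ge0}\nu_nt^{2n},\qquad \nu_n=\frac1{2n-1}+\frac1{2n+3}.
\]
The kernel $k$ of $I_1+\pi\cP((1-\frac32x^2)\delta_0)$ is therefore
\begin{equation}\label{eq:k}
k(x,y)=U(t)+\tfrac94y^2\nu(t),\qquad U(t)=\tfrac32(t+t^{-1})G(t)-5-\tfrac32(1+t^2)\nu(t).
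\end{equation}
Expanding in powers of $t$, we find $U=\sum_{n\ge0}u_nt^{2n}$ with
\[
u_0=-1,\qquad u_n=-\frac{48n}{(4n^2-1)(4n^2-9)}\quad(n\ge1).
\]

\begin{lemma}\label{lem:k}
We have $k\ge-1$. Moreover, $\int_0^1k(x,y)y^2\dd y\le\frac12w_1(x)-\frac23$ for $0<x<1$.
\end{lemma}

\begin{proof}
Note that $u_1=\frac{16}5$, that $u_n<0$ for $n\ge2$, and that $\sum_{n\ge2}u_n=-\frac65$. Hence $U\ge-1+2t^2$. Also $\nu\ge\nu_0=-\frac23$ and $y\le t$. Thus $k\ge-1+2t^2-\frac32t^2\ge-1$.

We integrate \eqref{eq:k} term by term, separately over $y<x$ and $y>x$, using
\begin{gather*}
\sum_{n\ge0}\frac{\nu_n}{2n+5}=-\sum_{n\ge0}\frac{\nu_n}{2n-3}=\frac29,\\
\sum_{n\ge0}\frac{u_n}{2n+3}=2-\frac{3\pi^2}{16},\qquad \sum_{n\ge0}\frac{u_n}{2n-3}=-2-\frac{3\pi^2}{16}.
\end{gather*}
The terms in $x^5$ cancel, and we get
\[
\int_0^1k(x,y)y^2\dd y=-\frac{3\pi^2}8x^3+\sum_{n\ge0}\Big(u_n+\frac94\nu_nx^2\Big)\frac{x^{2n}}{3-2n}.
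\]
At $x=1$ this equals $\frac52-\frac{3\pi^2}{16}$. Subtracting from half of \eqref{eq:w1in} gives
\[
\Delta(x):=\frac{w_1(x)}2-\int_0^1k(x,y)y^2\dd y=\frac23+\frac{19}{30}x^2+\frac{3\pi^2}8x^3+\sum_{n\ge2}\Delta_nx^{2n},
\]
where
\[
(4n^2-1)(2n-3)\Delta_n=\frac{31}2-3n+\frac{72}{2n-5}-\frac{48n}{4n^2-9}.
\]
From this formula, $\Delta_2=-\frac{1067}{210}<-5$, and $\Delta_n<0$ for $n\ge8$. For $n=3,\dots,7$, the numbers $(2n-3)\Delta_n$ are positive and less than $2.1$, $0.4$, $0.13$, $0.04$, and $0.01$, respectively. Hence, on $(0,1)$,
\[
\frac{\mathrm d}{\mathrm dx}\,\frac{\Delta(x)-\frac23}{x^3}\le\Delta_2+\sum_{n=3}^7(2n-3)\Delta_n<0 .
\]
Since $\Delta(1-)-\frac23=\frac{3\pi^2}{16}-\frac{11}6>0$, we conclude that $\Delta\ge\frac23$ on $(0,1)$.
\end{proof}

\subsection{The kernel $j$}

\begin{lemma}\label{lem:j}
We have $j\ge1$. Moreover, $\int_0^1j(x,y)y^2\dd y\le0.655$ for $0<x<1$.
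\end{lemma}

\begin{proof}
Write $w(t)=w_1(1/t)$. We have
\[
p_1(x,t)=\sum_{n\ge0}\frac{x^{2n}(2n+2-2nx^2)}{2n+3}\,t^{2n}.
\]
Each coefficient is nonnegative and nondecreasing in $x\in[0,1]$. Therefore
\begin{equation}\label{eq:p}
\frac23\le p_1(x,t)\le p(t):=\sum_{n\ge0}\frac{2t^{2n}}{2n+3}.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:w1bounds},
\[
\int_0^1\frac{\dd t}{w}\ge\frac{\big(\int_0^1(1-t^2)\dd t\big)^2}{\int_0^1(1-t^2)^2(\frac12+t^2+\frac54t^4)\dd t}=\frac{70}{59}.
\]
Thus $j\ge\frac89\cdot\frac{70}{59}>1$.

For the second claim, let
\[
q(t)=\int_0^1p_1(y,t)y^2\dd y=\sum_{n\ge0}\frac{(8n+10)\,t^{2n}}{(2n+3)^2(2n+5)},\qquad q(1)=\frac{11}6-\frac{\pi^2}8 ,
\]
and write $2q-\frac12w=\sum_{n\ge0}e_nt^{2n}$. By \eqref{eq:w1out},
\[
e_0=\frac7{36},\qquad e_n=\frac{16n^3-94n^2-124n+\frac{95}2}{(4n^2-1)(2n+3)^2(2n+5)}\quad(n\ge1).
\]
In particular, $e_1=-\frac{103}{350}<-\frac32e_0$. Also $e_n<0$ for $2\le n\le6$, and $e_n>0$ for $n\ge7$. Since
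\[
\sum_{n\ge2}e_n=\frac{55}{24}-\frac{\pi^2}4-e_0-e_1<0,
\]
we have $\sum_{n\ge2}e_nt^{2n}\le t^{12}\sum_{n\ge2}e_n\le0$ on $[0,1]$. Consequently,
\[
2q-\frac w2\le\frac7{36}\Big(1-\frac32t^2\Big)\le\frac7{36}(1-t^2)^2(1+2t^2)\le\frac7{18}(1-t^2)^2w .
\]
The second inequality holds because $\frac32-3t^2+2t^4>0$, and the third follows from \eqref{eq:w1bounds}.

Finally, $\int_0^1p=1$, $\int_0^1t^2p=\frac{\pi^2}4-2$, and $\int_0^1t^4p=\frac13$. With \eqref{eq:p}, this gives
\[
\int_0^1j(x,y)y^2\dd y\le\int_0^1p\,\frac{2q}w\dd t\le\frac12+\frac7{18}\Big(\frac{16}3-\frac{\pi^2}2\Big)<0.655 .\qedhere
\]
\end{proof}

\section{On the Hilbert transform}\label{sec:hilbert}

For even $\delta$, we have $\bH(\delta)(x)=\frac2\pi P.V.\int\frac{x\,\delta(y)}{x^2-y^2}\dd y$. Symmetrizing in $x$ and $y$ gives, for $\psi=\phi$ or $\psi=\bar f$,
\begin{equation}\label{eq:comm}
-\int\frac{\psi\,\delta\,\bH(\delta)}x=\frac1\pi\iint\frac{\psi(x)-\psi(y)}{y^2-x^2}\,\delta(x)\delta(y)\dd x\dd y .
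\end{equation}
This holds first for $\delta\in C_c^\infty(0,\infty)$. It extends by density to all $\delta$ with $\delta,\delta/x\in L^2$, because the kernel multiplied by $xy$ is square integrable, as shown in the proof of Lemma \ref{lem:H1}.

\begin{lemma}\label{lem:mellin}
If $\psi$ is even, bounded, and compactly supported away from the origin, then $\cP(\psi)\ge0$.
\end{lemma}

\begin{proof}
The map $\psi\mapsto\bT(\psi)/x$ is a convolution on the multiplicative group $(0,\infty)$, with a kernel that is integrable for $\mathrm dx/x$. For $|\operatorname{Re}s|<1$ and $x>0$, we have $\bH(|x|^s)=-\tan(\pi s/2)\,x^s$. By \eqref{eq:TH}, the map therefore multiplies $x^{i\xi}$ by $i\tanh(\pi\xi/2)/(2+i\xi)$. The real part of this symbol is
\[
\frac{\xi\tanh(\pi\xi/2)}{4+\xi^2}\ge0 .
\]
Plancherel's theorem on $L^2(\mathrm dx/x)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:interp}
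For $\delta\in Y$, we have $\|\bT(\delta)/x\|_2\lesssim\|\delta\|_2$ and $\|\delta\|_2+|B(\delta)|\lesssim\|\delta\|_Y$. If also $(1+x)\delta'\in L^2$, then
\[
\|(1+x)\delta\|_\infty+\|x\bH(\delta)\|_\infty+\|\bT(\delta)\|_\infty\lesssim\|\delta\|_Y^{1/2}\big(\|\delta\|_Y+\|(1+x)\delta'\|_2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:TH}, $\bT(\delta)(x)=-x\int_0^1s\,\bH(\delta)(sx)\dd s$. This gives the first bound, and also $\|\bT(\delta)\|_\infty\le\|x\bH(\delta)\|_\infty$. The second bound follows from the Cauchy--Schwarz inequality. For the last one, use the identity $x\bH(\delta)=\bH(x\delta)+B(\delta)$, and apply $\|\psi\|_\infty^2\lesssim\|\psi\|_2\|\psi'\|_2$ to $\delta$, $x\delta$, and $\bH(x\delta)$.
\end{proof}

\end{document}
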